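\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\title{A Short Proof of Genus-One Mirror Symmetry in the Landau--Ginzburg Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\dbl}[1]{\left\langle\!\left\langle #1\right\rangle\!\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainresult}{Main Result}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Guo and Ross for the genus-one
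Fan--Jarvis--Ruan--Witten invariants of the Fermat quintic. We first show that
Witten's $5$-spin class satisfies a quadratic equation in genus one. Division by
this equation writes the genus-one potential as a linear combination of the
potentials of two semisimple theories, which we then compute together from their
differential equations. No master space, virtual localization or wall-crossing is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_1(\tau)=\sum_{n>0}\frac{\tau^n}{n!}\langle\phi_1^n\rangle_{1,n}$ be the
genus-one Fan--Jarvis--Ruan--Witten (FJRW) potential of the Fermat quintic. The
mirror map is $\tau(t)=I_1(t)/I_0(t)$, where
\[
I_j(t)=\sum_{m\geq0}\frac{t^{5m+j}}{(5m+j)!}\prod_{i=0}^{m-1}\Big(i+\frac{j+1}{5}\Big)^5 .
\]
We give a new proof of the following formula, which was conjectured by
Huang--Klemm--Quackenbush \cite{HKQ} and established by Guo--Ross \cite{GR}.

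\begin{mainresult}
As formal power series in $t$,
\[
F_1(\tau)=\log\Big(I_0(t)^{-\frac{31}{3}}\big(1-(t/5)^5\big)^{-\frac1{12}}\tau'(t)^{-\frac12}\Big).
\]
\end{mainresult}

\subsection{Context and motivation}

The FJRW theory of the quintic is not semisimple, and in positive genus its virtual
class is not given by the Euler class of an obstruction bundle. Guo and Ross
overcome this by comparing it with a semisimple twisted theory. Their comparison is
a wall-crossing formula. It is proved by localization on the master spaces of
Chang--Li--Li--Liu \cite{CLLL} and their weighted analogues, and it requires two
genus-zero wall-crossing theorems and the cotangent calculus on Hassett spaces. The
wall-crossing for FJRW invariants was later extended to all genera by Zhou
\cite{Zhou} and Clader--Janda--Ruan \cite{CJR}, again by localization on auxiliary
moduli spaces. Recent preprints on the all-genus Landau--Ginzburg/Calabi--Yau
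correspondence \cite{CCF,GJR} rest on localization as well.

The argument below takes place in the Chow ring of the moduli space of $5$-spin
curves. The virtual class of the quintic is the fifth power of Witten's $5$-spin
class $w$. Li--Li--Shen--Zhou \cite{LLSZ} used the analogous fact to compute one
genus-one invariant of the Fermat cubic, by determining the $3$-spin class
explicitly. We do not determine $w$. We start from Polishchuk's observation
\cite{Pol2} that $w$ differs from a Chern class by a cycle supported where the spin
bundle has a section. In genus one the restriction of $w$ to that locus is easy to
find, and the two facts together give a quadratic equation for $w$. Hence $w^5$ can
be replaced by an expression that is linear in $w$, and a twisted theory with only
one factor of $w$ turns out to be semisimple.

The use of the genus-one formula for semisimple theories, and the choice of roots of
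unity as twisting parameters, follow \cite{GR}. The idea of reading off the answer
from asymptotic solutions of the Picard--Fuchs equation goes back to Zagier--Zinger
\cite{ZZ} and Kim--Lho \cite{KimLho} in Gromov--Witten theory.

\subsection{Precise statements of results}

For $\vec a\in\{0,\dots,4\}^n$, let $\cS_{g,\vec a}$ be the moduli space of stable
$5$-spin curves $(C,L)$, with $L^{\otimes5}\cong\omega_{C,\log}$, such that $L$ has
multiplicity $a_i+1$ at the $i$th marking. We call $a_i$ the \emph{type} of the
marking, and we use the same word for branches of nodes. Type $4$ is \emph{broad}
and the other types are \emph{narrow}. The stack $\cS_{g,\vec a}$ is smooth and
proper. It is nonempty exactly when
\[
d=\tfrac15\Big(3g-3+\sum_i a_i\Big)
\]
is an integer, and then $p:\cS_{g,\vec a}\to\M_{g,n}$ has degree $5^{2g-1}$. Let
$\pi$ be the universal curve, $\cL$ the universal line bundle and $\Sigma$ the
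divisor of broad markings. The $K$-theory class
\[
K=\big(-R\pi_*\cL(-\Sigma)\big)^\vee
\]
has rank $d$, and we write $c_j=c_j(K)$. All Chow groups have rational coefficients.

When the markings are narrow, let $w\in A^d(\cS_{g,\vec a})$ be Witten's $5$-spin
class \cite{PV,CLL}, with the sign for which $w=c_d$ in genus zero. By the axiom for
sums of singularities \cite[Theorem 4.1.8(8)]{FJR}, \cite[\S4]{CLL}, the FJRW class
of $x_1^5+\dots+x_5^5$ is $w^5$. In the conventions of \cite{GR}, therefore,
\[
F_1(\tau)=\sum_{k\geq1}\frac{\tau^{5k}}{(5k)!}\int_{\cS_k}w^5,
\qquad\text{where }\cS_k:=\cS_{1,(1^{5k})}.
\]
Here $\dim\cS_k=5k$ and $d=k$. For $N=4,5$, let $\se_N$ be the multiplicative
characteristic class given in Chern roots by $\prod_i(1+x_i^N)$. We define two
auxiliary potentials by
\[
F_1^{(N)}(\tau)=\sum_{k\geq1}\frac{\tau^{5k}}{(5k)!}\int_{\cS_k}w^{5-N}\,\se_N(K).
\]

\subsubsection{Part one: a linear relation}

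The geometric part of the proof is the following identity.

\begin{theorem}[Genus-one comparison]\label{thm:comparison}
We have $F_1=205\,F_1^{(4)}-204\,F_1^{(5)}$.
\end{theorem}

\subsubsection{Part two: the auxiliary potentials}

The two terms on the right are evaluated by one computation. The case $N=5$ is the
twisted potential found in \cite{GR}.

\begin{theorem}[Computation of the auxiliary invariants]\label{thm:aux}
For $N=4,5$,
\[
F_1^{(N)}(\tau)=\log\Big(I_0(t)^{\frac N{24}-2}\big(1-(t/5)^5\big)^{-\frac1{12}}\tau'(t)^{-\frac12}\Big).
\]
\end{theorem}

Since $205-204=1$ and $\frac{205\cdot4-204\cdot5}{24}-2=-\frac{31}{3}$, these two
theorems imply the Main Result.

\subsection{Plan of the paper}

Section \ref{sec:witten} collects what we need about $w$, and Section
\ref{sec:comparison} proves Theorem \ref{thm:comparison}. Section \ref{sec:cohft}
states the genus-one formula for the auxiliary theories, and Section
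\ref{sec:genuszero} evaluates it. Appendix \ref{app} derives that formula in the
formal setting required here.

We take three things from the literature: the basic properties of Witten's class,
the genus-zero twisted mirror theorem, and Teleman's classification (together with
the stable independence of $\kappa$ and $\psi$ classes, which underlies it). No
result of \cite{GR} is assumed.

\section{Spin curves and the Witten class}\label{sec:witten}

\subsection{Sections of the spin bundle}\label{sec:sections}

If $\sigma$ is a section of $L$, then $\sigma^5$ is a logarithmic differential on the
coarse curve. At a special point of type $a$, its order as a differential is
congruent to $a$ modulo $5$, unless it vanishes identically on that branch. In
particular, a section of $L(-\Sigma)$ gives $\sigma^5\in H^0(\omega_C)$. In genus
zero this forces $\sigma=0$, so $K$ is a vector bundle there.

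\subsection{Basic properties}

Suppose that the markings are narrow, and represent $R\pi_*\cL$ by a complex of
vector bundles $[A\to B]$. The stack $\cX$ of spin curves with a section
$\sigma\in H^0(L)$ is the zero locus of the induced section of $B$ on the total space
of $A$, and $[\cX]^{\vir}$ is the localized top Chern class of that section. Let
$i:\cS_{g,\vec a}\to\cX$ be the zero section. We use the following standard facts.

\begin{enumerate}
\item[(W1)] $(-1)^d\,i_*w=[\cX]^{\vir}$.
\item[(W2)] On the open substack where $H^0(L)=0$, we have $w=c_d$.
\item[(W3)] On the boundary stratum of a graph with narrow edges, $w$ is the product,
and $K$ is the sum, of the corresponding classes of the vertices. Both classes are
compatible with forgetting a marking of type $0$.
\item[(W4)] The restriction of $w$ to a boundary divisor with a broad node pushes
forward to zero under the map that normalizes the node.
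\item[(W5)] The curves in $\cS_{1,(0,\dots,0)}$ on which $L$ pushes forward to the
trivial bundle of the coarse curve lie in one connected component, the
\emph{trivial component}. On this component $w=-4$.
\end{enumerate}

Property (W1) holds because $(-1)^dw$ is the cosection localized virtual class of
$\cX$ \cite{CLL,KL}. Properties (W2), (W3) and (W5) are the concavity, factorization,
forgetting and index-zero axioms; see \cite{PV}, \cite[\S4]{CLL} and
\cite[Theorem 4.1.8]{FJR}. Property (W4) is \cite[Theorem 3.1]{Pol1}.

\subsection{The Hodge class}

In genus one, let $\lambda$ be the first Chern class of the Hodge line bundle $\bE$,
so that $\lambda^2=0$. The next lemma is a special case of a theorem of Gu\'er\'e
\cite{Gue}. We include a direct proof.

\begin{lemma}\label{lem:hodge}
In genus one with narrow markings, $5c_{d+1}=\lambda(c_d-w)$, and $c_j=0$ for
$j\geq d+2$.
\end{lemma}

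\begin{proof}
Let $\bC^*$ scale $A$ and $B$ with equivariant weight $-s$, and $\bE$ with weight
$-5s$. The tautological section of $A$ cuts out the zero section of its total space.
Since Gysin maps commute, the equivariant Euler classes satisfy
\[
e(A)\cap[\cX]^{\vir}=i_*e(B).
\]
Now $\sigma^5$ is an equivariant section of $\bE$ on $\cX$, and its zero set is
$\cS_{g,\vec a}$. Intersecting with it defines a map
$\gamma:A_*^{\bC^*}(\cX)\to A_*(\cS_{g,\vec a})[s]$ such that $\gamma\circ i_*$ is
multiplication by $\lambda-5s$. Therefore
\[
(-1)^d\gamma[\cX]^{\vir}=(-1)^d(\lambda-5s)\frac{e(B)}{e(A)}
=(\lambda-5s)\sum_{j\geq0}s^{d-j}c_j .
\]
The left side is a polynomial in $s$, and its constant term is $\lambda w$ by (W1).
Thus $\lambda c_d-5c_{d+1}=\lambda w$, and $5c_{j+1}=\lambda c_j$ for $j>d$. As
$\lambda^2=0$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:comparison}}\label{sec:comparison}

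Throughout this section we work on $\cS_k$, with $k\geq1$.

\subsection{The quadratic equation}

\begin{proposition}\label{prop:quadratic}
In $A^*(\cS_k)$ we have $(w-c_k)(w+4c_k-4\lambda c_{k-1})=0$.
\end{proposition}

\begin{proof}
Let $Z\subset\cS_k$ be the closed locus where $L$ has a nonzero section $\sigma$. At
a point of $Z$, let $C_0$ be the minimal subcurve of genus one. The nonzero
differential $\sigma^5\in H^0(\omega_C)$ vanishes on the rational trees attached to
$C_0$ and trivializes $\omega_{C_0}$. By Section \ref{sec:sections}, no marking lies
on $C_0$, and each tree is attached at a point of type $0$ on $C_0$. Moreover,
$\sigma$ trivializes the pushforward of $L|_{C_0}$ to the coarse curve.

Consequently $Z$ is covered by finitely many closed boundary strata
$\iota:Y\to\cS_k$ of the following kind. The graph has one vertex of genus one,
joined by narrow edges to vertices of genus zero. All half-edges at the genus-one
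vertex have type $0$, and the curve at that vertex ranges over the trivial component.

On such a stratum write $\iota^*K=K_1+K_0$, where $K_1$ comes from the vertex of genus
one and $K_0$ from the others. Then $K_0$ is a vector bundle of rank $k$. By (W2),
(W3) and (W5),
\[
\iota^*w=-4c_k(K_0).
\]
Lemma \ref{lem:hodge} with $d=0$ and $w=-4$ gives $c(K_1)=1+\lambda$, so
$c(K_0)=(1-\lambda)\,\iota^*c(K)$. Hence
\[
\iota^*(w+4c_k-4\lambda c_{k-1})=0 .
\]

On the other hand, $w-c_k$ vanishes on $\cS_k\setminus Z$ by (W2). By excision it is
represented by a cycle on $Z$, so it is a sum of classes pushed forward from the
strata $Y$. The projection formula completes the proof.
\end{proof}

\subsection{Conclusion of Theorem \ref{thm:comparison}}

Put $c=c_k$ and $b=c_{k-1}c_{k+1}$. Lemma \ref{lem:hodge} says that
$\lambda(w-c)=-5c_{k+1}$. Substituting this into Proposition \ref{prop:quadratic},
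and into its product with $\lambda c_{k-1}$, gives
\begin{equation}\label{eq:relations}
(w-c)(w+4c)=-20b,\qquad wb=-4cb .
\end{equation}
It follows that
\begin{align}
w^5-205wc^4+204c^5&=(w-c)(w+4c)(w^3-3w^2c+13wc^2-51c^3)\nonumber\\
&=-20b\cdot(-215c^3)=4300\,c^3b.\label{eq:division}
\end{align}

Next write $1+y^N=\prod_{i=1}^N(y+s_i)$, so that
$\se_N(K)=\prod_i\sum_js_i^{k-j}c_j$. By Lemma \ref{lem:hodge}, $c_{k+1}^2=0$ and
$c_j=0$ for $j\geq k+2$. Since $\sum_is_i=0$, the part of $\se_N(K)$ of degree $Nk$ is
\[
c^N+\sum_{i\neq j}\frac{s_i}{s_j}\,c^{N-2}b=c^N-Nc^{N-2}b .
\]
Using \eqref{eq:relations} once more, we obtain
\[
\int_{\cS_k}w\,\se_4(K)=\int_{\cS_k}(wc^4+16c^3b),\qquad
\int_{\cS_k}\se_5(K)=\int_{\cS_k}(c^5-5c^3b).
\]
As $205\cdot16+204\cdot5=4300$, Theorem \ref{thm:comparison} follows from
\eqref{eq:division}. \qed

\section{Auxiliary invariants and the genus-one formula}\label{sec:cohft}

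From now on, fix $N\in\{4,5\}$.

\subsection{The CohFT}

Let $V$ have basis $\phi_0,\dots,\phi_{N-1}$, and set
\[
\Omega_{g,n}(\phi_{a_1},\dots,\phi_{a_n})=5^{1-g}\,p_*\big(w^{5-N}\se_N(K)\big)\in H^*(\M_{g,n}).
\]
This is a cohomological field theory (CohFT) with unit $\phi_0$. For $N=5$ it is the
twisted theory of Chiodo--Ruan \cite{CR}. For $N=4$ it is Witten's $5$-spin CohFT
twisted by a multiplicative class, as in \cite{JKV}. Indeed, $\se_N(K)$ is compatible
with every boundary divisor, because normalizing a node changes $K$ at most by torsion
line bundles. When $N=4$, broad nodes contribute nothing by (W4) and the projection
formula, so no state $\phi_4$ is needed.

We read the subscript of $\phi_a$ modulo $N$. For the pairing
$\eta=\Omega_{0,3}(\phi_0,-,-)$, the vector dual to $\phi_a$ is then $\phi_{3-a}$.

Let $\bK$ be the field of Puiseux series in $t$, and let a prime denote $d/dt$. With
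$\tau=\tau(t)$ and $\pi_m:\M_{g,n+m}\to\M_{g,n}$ the forgetful map, the shifted theory
\[
\Omega^\tau_{g,n}(-)=\sum_{m\geq0}\frac{\tau^m}{m!}(\pi_m)_*\Omega_{g,n+m}(-,\phi_1,\dots,\phi_1)
\]
is a CohFT over $\bK$ with the same unit and pairing. We denote its quantum product by
$\bullet$, and we put $v=\tau'\phi_1$. By construction,
\begin{equation}\label{eq:shift}
(\Omega^\tau_{g,n})'=(\pi_1)_*\Omega^\tau_{g,n+1}(-,v),\qquad
\big(F_1^{(N)}\big)'=\int_{\M_{1,1}}\Omega^\tau_{1,1}(v).
\end{equation}

\subsection{The genus-one formula}

Proposition \ref{prop:product} will show that $\bullet$ is semisimple over $\bK$. Let
$e_\alpha$ be its idempotent basis, and define
\[
\Delta_\alpha=\eta(e_\alpha,e_\alpha)^{-1},\qquad
\tilde e_\alpha=\Delta_\alpha^{1/2}e_\alpha,\qquad
v=\sum_\alpha\xi_\alpha e_\alpha .
\]

\begin{theorem}[Dubrovin--Zhang \cite{DZ}, Givental \cite{Giv}, Teleman \cite{Tel}]\label{thm:genusone}
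There is a series $R(z)=1+R_1z+\cdots$ of endomorphisms of $V\otimes\bK$ such that the
series $\sigma_\alpha(\phi)=\eta(\phi,R(z)\tilde e_\alpha)$ satisfy
\begin{equation}\label{eq:flat}
z\,\sigma_\alpha(\phi)'+\xi_\alpha\sigma_\alpha(\phi)=\sigma_\alpha(v\bullet\phi)
\qquad\text{for }\phi\in V,
\end{equation}
and such that
\begin{equation}\label{eq:genusone}
\big(F_1^{(N)}\big)'=\sum_\alpha\Big(\frac1{48}\frac{\Delta_\alpha'}{\Delta_\alpha}
+\frac12\,\xi_\alpha\,\eta(\tilde e_\alpha,R_1\tilde e_\alpha)\Big).
\end{equation}
\end{theorem}

This is usually stated near a semisimple point. For $N=4$ the point $t=0$ is not
semisimple, so we give a proof over $\bK$ in Appendix \ref{app}.

\section{Genus-zero computations}\label{sec:genuszero}

Double brackets denote genus-zero descendant correlators, summed over $m\geq0$
additional insertions of $\tau\phi_1$ with weight $1/m!$. We write $\partial=d/dt$ and
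$D=1-(t/5)^5$.

\subsection{The differential equation}

We use the genus-zero mirror theorem in the following form.

\begin{theorem}[{Chiodo--Ruan \cite[\S4.1]{CR}; see also \cite[Theorems 3.7 and 3.10]{CIR}}]\label{thm:mirror}
Let $P(y)=y^5+\mu y+\nu$. Define genus-zero correlators by the classes
$5\,p_*\prod_iP(x_i)$, where the $x_i$ are the Chern roots of $K$. Then, at
$\tau=\tau(t)$,
\[
1+\frac1z\dbl{\frac{\phi_3}{z-\psi}}=\frac{f}{I_0},\qquad\text{where}\quad
f=\sum_{m\geq0}\frac{t^{5m}}{(5m)!\,z^{5m}}\prod_{i=0}^{m-1}P\Big(\big(i+\tfrac15\big)z\Big).
\]
\end{theorem}

This is the $\phi_0$-component of the identity $J=I/I_0$ for the equivariant Euler
twist whose five weights are the negatives of the roots of $P$. The weights sum to
zero, so the mirror map is $\tau(t)\phi_1$. Each coefficient on either side is a
polynomial in $\mu$ and $\nu$, so the value $\nu=0$ is allowed.

By (W2), the genus-zero part of $\Omega$ corresponds to $P(y)=y^5+y^{5-N}$. For this
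$P$, comparing consecutive coefficients of $f$ gives
\begin{equation}\label{eq:PF}
\cD f=z^{-N}f,\qquad\text{where}\quad
\cD=(5/t)^{5-N}\Big(\partial^N-5^{-5}t^{5-N}(t\partial+1)^N\Big).
\end{equation}

\subsection{The quantum product}

Every component of $w^{5-N}\se_N(K)$ has degree congruent to $5d=3g-3+\sum a_i$ modulo
$N$. Hence $\dbl{\phi_1,\phi_a,\phi_b}=0$ unless $a+b\equiv2\pmod N$. Putting
$\beta_a=\tau'\dbl{\phi_1,\phi_a,\phi_{2-a}}$, we get
\begin{equation}\label{eq:cyclic}
v\bullet\phi_a=\beta_a\phi_{a+1},\qquad\beta_a=\beta_{2-a},\qquad\beta_0=\tau'.
\end{equation}

\begin{proposition}\label{prop:product}
The series $\beta_a$ are nonzero, and there is an equality of operators
\begin{equation}\label{eq:factor}
\cD=I_0\,\beta_{N-1}^{-1}\,\partial\cdots\beta_1^{-1}\,\partial\,\beta_0^{-1}\,\partial\,I_0^{-1}.
\end{equation}
The quantum product is semisimple over $\bK$, and the $\xi_\alpha$ are the $N$
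solutions of $\xi^N=(t/5)^{5-N}/D$.
\end{proposition}

\begin{proof}
Let $S_a=\eta(\phi_a,\phi_3)+\dbl{\phi_a,\frac{\phi_3}{z-\psi}}$. The string equation
and Theorem \ref{thm:mirror} give $S_0=f/I_0$. The topological recursion relation gives
$zS_a'=\beta_aS_{a+1}$.

The coefficient of $z^{-Nm}$ in $f$ has order exactly $5m$ in $t$. These coefficients
therefore span an infinite-dimensional space, and no nonzero differential operator
independent of $z$ annihilates $f$. If $\beta_a$ were the first of
$\beta_0,\dots,\beta_{N-1}$ to vanish, the equation $S_a'=0$ would provide such an
operator. So all $\beta_a$ are nonzero. Since $S_N=S_0$, both sides of
\eqref{eq:factor} send $f$ to $z^{-N}f$, and hence they are equal.

The leading coefficients of \eqref{eq:factor} give $\prod_a\beta_a=(t/5)^{5-N}/D$. By
\eqref{eq:cyclic}, the characteristic polynomial of $v\bullet$ is
$\xi^N-\prod_a\beta_a$. Its roots are distinct, so the algebra is semisimple.
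\end{proof}

\subsection{The diagonal of $R_1$}

Fix $\alpha$ and drop it from the notation. Put $\ell=\xi'/\xi$, and expand
\[
\sigma(\phi_a)=h_a\big(1+r_az+O(z^2)\big),\qquad h_a=\eta(\phi_a,\tilde e),\qquad h_0=\Delta^{-1/2}.
\]

\begin{lemma}\label{lem:diagonal}
We have
$\displaystyle N\xi\,\eta(\tilde e,R_1\tilde e)=N\xi r_0+4\frac{h_0'}{h_0}+\ell-\frac{\tau''}{\tau'}$.
\end{lemma}

\begin{proof}
The coefficients of $z^0$ and $z^1$ in \eqref{eq:flat} give
\[
\xi h_a=\beta_ah_{a+1},\qquad \xi(r_{a+1}-r_a)=h_a'/h_a .
\]
The first equation shows that every $h_a$ is nonzero, which justifies the expansion.
Together with $\beta_a=\beta_{2-a}$, it also gives $h_ah_{3-a}=h_{a+1}h_{2-a}$. Since
$\sum_ah_ah_{3-a}=\eta(\tilde e,\tilde e)=1$, we have $h_ah_{3-a}=1/N$ for every $a$.
Thus $\eta(\tilde e,R_1\tilde e)=\sum_ah_{3-a}h_ar_a=\frac1N\sum_ar_a$. By the second
equation,
\[
\xi\sum_ar_a=N\xi r_0+\sum_{a=0}^{3}(N-1-a)\frac{h_a'}{h_a}
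=N\xi r_0+3\frac{h_0'}{h_0}+\frac{h_1'}{h_1},
\]
where we used that $h_0h_3$ and $h_1h_2$ are constant. Finally, $h_1=\xi h_0/\tau'$.
\end{proof}

\subsection{The asymptotic solution}

It remains to find $h_0$ and $r_0$. Choose $u$ with $u'=\xi$. By \eqref{eq:flat} and
\eqref{eq:factor}, the formal expression $I_0\,e^{u/z}\sigma(\phi_0)$ solves
\eqref{eq:PF}. Dividing by the leading coefficient, we write that equation as
\[
\big(\partial^N+p_1\partial^{N-1}+p_2\partial^{N-2}+\cdots\big)f=(\xi/z)^Nf .
\]
The substitution $f=e^{-\int p_1/N}\tilde f$ turns the operator on the left into
$\partial^N+q\,\partial^{N-2}+\cdots$, where
\[
q=p_2-\tfrac{N-1}{2}p_1'-\tfrac{N-1}{2N}p_1^2 .
\]
For our solution, $y=\tilde f'/\tilde f$ equals $\xi/z+y_0+r_0'z+O(z^2)$, with
$y_0=(\log I_0h_0)'+p_1/N$. In terms of $y$, the equation reads
\[
y^N+\tbinom N2y^{N-2}y'+\tbinom N3y^{N-3}y''+3\tbinom N4y^{N-4}(y')^2+q\,y^{N-2}
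=(\xi/z)^N+O(z^{3-N}).
\]
Its coefficients of $z^{1-N}$ and $z^{2-N}$ give
\begin{equation}\label{eq:WKB}
(\log I_0h_0)'=-\frac{N-1}{2}\,\ell-\frac{p_1}{N},\qquad
N\xi r_0'=\frac{N^3-N}{12}\Big(\ell'-\frac{\ell^2}{2}\Big)-q .
\end{equation}

Let $X=(t/5)^5/D$, so that $tX'=5X(1+X)$ and $tD'/D=-5X$. The first three rows of the
following table come from \eqref{eq:PF} and Proposition \ref{prop:product}. The others
follow from them by the definition of $q$ and \eqref{eq:WKB}.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
 & N=4 & N=5\\ \hline
tp_1 & -10X & -15X\\
t^2p_2 & -25X & -65X\\
t\ell & \frac14(1+5X) & X\\
t^2q & 35X+\frac{75}{2}X^2 & 55X+60X^2\\
t^2(\ell'-\ell^2/2) & \frac1{32}(-9+150X+175X^2) & 4X+\frac92X^2\\
t(\log I_0h_0)' & \frac18(5X-3) & X\\
t^2N\xi r_0' & -\frac1{32}(45+370X+325X^2) & -15X-15X^2
\end{array}
\]
To integrate the last row, define $\rho$ by
\[
t\rho=\tfrac98-\tfrac{65}{24}X\quad(N=4),\qquad\qquad t\rho=-\tfrac{15}{4}X\quad(N=5).
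\]
Using $t^2(X/t)'=4X+5X^2$, one finds that $t^2(\rho'-\ell\rho)$ equals the last row.
This says that $(\rho/\xi)'=Nr_0'$, so
\begin{equation}\label{eq:r0}
N\xi r_0=\rho+C_\alpha\xi\qquad\text{for some }C_\alpha\in\bC .
\end{equation}

\subsection{Conclusion of Theorem \ref{thm:aux}}

The series $\ell$, $\rho$ and $h_0'/h_0=-\frac12\Delta'/\Delta$ do not depend on
$\alpha$, and the $\xi_\alpha$ are constant multiples of a single root $\xi$. Inserting
Lemma \ref{lem:diagonal} and \eqref{eq:r0} into \eqref{eq:genusone} therefore gives
\[
\big(F_1^{(N)}\big)'=\Big(2-\frac N{24}\Big)\frac{h_0'}{h_0}+\frac{\rho+\ell}{2}
-\frac12\frac{\tau''}{\tau'}+C\xi
\]
for some $C\in\bC$. By the table,
\[
t\Big(\big(2-\tfrac N{24}\big)(\log I_0h_0)'+\tfrac{\rho+\ell}{2}\Big)=
\begin{cases}
\frac{55X-33}{48}+\frac{33-35X}{48}&N=4,\\[3pt]
\frac{43}{24}X-\frac{11}{8}X&N=5 .
\end{cases}
\]
In both cases this equals $\frac5{12}X=-\frac1{12}tD'/D$. Hence
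\[
\Big(F_1^{(N)}-\log\big(I_0^{\frac N{24}-2}D^{-\frac1{12}}(\tau')^{-\frac12}\big)\Big)'=C\xi .
\]
Since $\tau\in t+t^6\bQ[[t^5]]$, the series being differentiated lies in
$t^5\bQ[[t^5]]$. But $\xi$ has order $(5-N)/N<4$ in $t$. So $C=0$ and the series
vanishes. This proves Theorem \ref{thm:aux}, and with it the Main Result. \qed

\appendix
\section{Proof of Theorem \ref{thm:genusone}}\label{app}

The field $\bK$ is algebraically closed of characteristic zero and has the cardinality
of $\bC$, so it is isomorphic to $\bC$. The CohFT axioms are defined over $\bQ$, so
Teleman's classification \cite{Tel}, \cite[Theorem 7]{Pan} applies to $\Omega^\tau$.
It provides a series $R(z)=1+R_1z+\cdots$, with $R(z)R(-z)^*=1$, that reconstructs
$\Omega^\tau$ as follows. Write
$R(z)^{-1}\phi=\sum_\alpha\theta_\alpha(\phi,z)e_\alpha$. Then $\Omega^\tau_{g,n}$ is a
sum over stable graphs with vertices labeled by idempotents, weighted by the inverse
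orders of their automorphism groups, in which
\begin{itemize}
\item a vertex of genus $g$ with label $\alpha$ carries
$\Delta_\alpha^{g-1}\exp\big(\sum_{j\geq1}a_{\alpha j}\kappa_j\big)$, where the
$a_{\alpha j}\in\bK$ depend only on $\alpha$ and $j$;
\item a leg with input $\phi$ at such a vertex carries $\theta_\alpha(\phi,\psi)$;
\item an edge between labels $\alpha$ and $\beta$ carries the coefficient of
$e_\alpha\otimes e_\beta$ in
\[
\frac{\eta^{-1}-R(\psi_+)^{-1}\eta^{-1}\big(R(\psi_-)^{-1}\big)^{\mathsf t}}{\psi_++\psi_-}.
\]
\end{itemize}

Following Teleman's method, we restrict the first identity of \eqref{eq:shift} to
smooth curves of large genus, with $n=3$ and inputs $\varphi_1,\varphi_2,\varphi_3\in V$.
Up to any fixed degree, the classes $\psi_i$ and $\kappa_j$ ($j\geq1$) are algebraically
independent on $\mathcal M_{g,3}$ for $g\gg0$ \cite{Mil,Loo}. We may therefore set
$\kappa_j=0$ for $j\geq1$ on both sides. The left side becomes the derivative of
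$\sum_\alpha\Delta_\alpha^{g-1}\prod_i\theta_\alpha(\varphi_i,\psi_i)$.

For the right side, define $b_\alpha$ by
\[
\exp\Big(\sum_ja_{\alpha j}z^j\Big)\theta_\alpha(v,z)=\xi_\alpha+b_\alpha z+O(z^2),
\]
and recall that $\kappa_j=\pi_1^*\kappa_j+\psi_4^j$. Two kinds of graphs meet
$\pi_1^{-1}(\mathcal M_{g,3})$.
\begin{itemize}
\item In the graph without edges, the term $b_\alpha\psi_4$ multiplies the product of
the legs by $(2g+1)b_\alpha$, and higher powers of $\psi_4$ push forward to $\kappa$
classes. By the string equation, the term $\xi_\alpha$ gives a sum over $i$ in which the
$i$th leg is replaced by
$\xi_\alpha\big(\theta_\alpha(\varphi_i,\psi_i)-\theta_\alpha(\varphi_i,0)\big)/\psi_i$.
\item The graph with markings $i$ and $4$ on a rational tail replaces the $i$th leg by
$\big(\xi_\alpha\theta_\alpha(\varphi_i,0)-\theta_\alpha(v\bullet\varphi_i,\psi_i)\big)/\psi_i$.
\end{itemize}
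Put
$\epsilon_\alpha(\phi,z)=\theta_\alpha(\phi,z)'-\big(\xi_\alpha\theta_\alpha(\phi,z)-\theta_\alpha(v\bullet\phi,z)\big)/z$.
The difference of the two sides is
\[
\sum_\alpha\Delta_\alpha^{g-1}\bigg[\Big((g-1)\frac{\Delta_\alpha'}{\Delta_\alpha}-(2g+1)b_\alpha\Big)
\prod_{i=1}^3\theta_\alpha(\varphi_i,\psi_i)
+\sum_{i=1}^3\epsilon_\alpha(\varphi_i,\psi_i)\prod_{j\neq i}\theta_\alpha(\varphi_j,\psi_j)\bigg]=0 .
\]

The $\theta_\beta$ form a $\bK[[z]]$-basis of $\mathrm{Hom}(V,\bK[[z]])$, so we can
write $\epsilon_\alpha=\sum_\beta\epsilon_{\alpha\beta}(z)\theta_\beta$. For
$\beta\neq\alpha$, the coefficient of
$\theta_\beta\otimes\theta_\alpha\otimes\theta_\alpha$ shows that
$\epsilon_{\alpha\beta}=0$. The coefficient of $\theta_\alpha^{\otimes3}$ gives
\[
(g-1)\Delta_\alpha'/\Delta_\alpha-(2g+1)b_\alpha+\sum_i\epsilon_{\alpha\alpha}(\psi_i)=0
\]
up to any fixed degree, for all large $g$. Hence
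\[
\epsilon_{\alpha\alpha}(z)=b_\alpha=\tfrac12\Delta_\alpha'/\Delta_\alpha .
\]
The condition $R(z)R(-z)^*=1$ gives
$\sigma_\alpha(\phi)=\Delta_\alpha^{-1/2}\theta_\alpha(\phi,-z)$, so the equation
$\epsilon_\alpha=b_\alpha\theta_\alpha$ is exactly \eqref{eq:flat}.

Finally, two graphs contribute to $\int_{\M_{1,1}}\Omega^\tau_{1,1}(v)$. Since
$\kappa_1$ and $\psi_1$ both have degree $1/24$, the graph without edges gives
$\frac1{24}\sum_\alpha b_\alpha$. The edge term has constant coefficient $R_1\eta^{-1}$,
so the loop gives $\frac12\sum_\alpha\xi_\alpha\,\eta(\tilde e_\alpha,R_1\tilde e_\alpha)$.
By \eqref{eq:shift}, their sum is \eqref{eq:genusone}. \qed

\end{document}
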